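\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Vanishing ranges and lowest cohomology classes for finite groups of Lie type of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite group of Lie type of rank $\ell$ over $\F_q$, where $q=p^r>\ell$, has no mod $p$ cohomology in positive degrees below $\frac1{16}\,\ell\log q/\log(\ell+1)$. For every root system, the coefficient of $\log q$ is best possible up to an absolute constant. We also show, by an explicit construction, that the lowest positive-degree cohomology of $SL_{Q-1}(\F_{Q^s})$ lies in degree exactly $s(Q-2)$, for every prime power $Q\geq3$ and every $s\geq1$.
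\end{abstract}

\section{Introduction}
Let $G$ be a finite group of Lie type over $\F_q$, with $q=p^r$, and let $d(G)$ be the least $i>0$ for which $H^i(G;\F_p)\neq0$. The problem of finding $d(G)$ goes back to Quillen~\cite{Quillen}. He proved $d(GL_n(\F_q))\geq r(p-1)$, and noted that for each root system $d(G)$ is at least a constant times $r$. Further ranges were found by Hiller~\cite{Hiller}, Friedlander and Parshall~\cite{FP}, and Bendel, Nakano, and Pillen~\cite{BNP,BNP2,BNP3}. They have order $rp$ and do not grow with the rank. When the Coxeter number $h$ is less than $p$, the papers~\cite{BNP,BNP2} determine $d(G)$ in many cases. Sprehn~\cite{Sprehn} proved $d(G)\leq r(2p-3)$ for all untwisted groups with $h\leq p$.

Much less is known when the rank is large compared to $p$. Homological stability gives ranges linear in the rank~\cite{GKRW,SW}. For $q\neq2$, the theorems of Galatius, Kupers, and Randal-Williams~\cite{GKRW} and of Lahtinen and Sprehn~\cite{LS} give, respectively,
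\[ n+r(p-1)-2\leq d(GL_n(\F_q))<2prn. \]
For fixed $p$, the lower bound is a sum and the upper bound is a product. We prove that the product is correct up to a logarithm, and that the resulting vanishing range holds in every Lie type.

\begin{thm}\label{main}
Let $G$ be a finite group of Lie type of rank $\ell$ over $\F_q$, possibly twisted (see Section~\ref{notation}).
\begin{enumerate}[(a)]
\item If $q>\ell$, then
\[ d(G)\geq\frac1{16}\cdot\frac{\ell\log q}{\log(\ell+1)}. \]
\item Given $p$ and $\varepsilon>0$, there is a constant $K$ such that
\[ d(G)\geq(1-\varepsilon)\,\frac{\ell\log q}{\log\ell} \]
whenever $\ell\geq K$ and $q\geq\ell^K$.
\item For all $n\geq2$, we have $d(GL_n(\F_{p^r}))\geq(n-1)\big\lfloor r/\lceil\log_pn\rceil\big\rfloor$.
\end{enumerate}
\end{thm}

Sprehn's theorem, applied at a prime between $h$ and $2h$, gives $d(G)\leq15\,\ell\log q/\log(\ell+1)$, because $\ell+1\leq h\leq15\ell/4$. Thus, for every root system, part (a) determines $\inf_{q>\ell}d(G)/\log q$ up to an absolute constant.

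The logarithm is needed even when $p$ is fixed. We prove this by computing $d(G)$ for a family in which the rank and the degree of the field are both unbounded.

\begin{thm}\label{exact}
Let $Q\geq3$ be a power of $p$, and let $s\geq1$. Then
\[ d\big(SL_{Q-1}(\F_{Q^s})\big)=s(Q-2). \]
\end{thm}

The right side equals $\ell\log q/\log(\ell+2)$. Hence the leading constant $1$ in Theorem~\ref{main}(b) is optimal in every characteristic. The case $Q=p$, $s=1$ is contained in~\cite{BNP}. The cases $(Q,s)=(3,2)$ and $(4,1)$ reflect the exceptional Schur multipliers of $SL_2(\F_9)$ and $SL_3(\F_4)$. We do not determine $d(G)$ for all groups. In particular, for $GL_n$ in a fixed characteristic, a factor of order $\log n$ remains between the lower and upper bounds.

Theorem~\ref{main} is the case of trivial coefficients in a comparison between the cohomology of $G$ and that of the algebraic group (Theorem~\ref{comparison}). For fixed $p$, the comparison theorem of Cline, Parshall, Scott, and van der Kallen~\cite{CPSvdK} and its refinement~\cite{BNP3} use on the order of $i$ Frobenius twists to reach degree $i$. Ours uses on the order of $\lceil i/\ell\rceil\log(\ell+1)$.

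The vanishing argument begins with a filtration due to Bendel, Nakano, and Pillen. For $p>h$, they go on to factor the $q$-Frobenius into $r$ single steps. We factor it, for arbitrary $p$, into blocks of about $\log_p\ell$ steps, and show that the blocks contribute about $\ell$ each to the degree. The nonvanishing argument follows Sprehn's idea of transferring a class to $G$ and evaluating it on commuting unipotent elements. We apply it to the volume cocycle of the affine group and to the centralizer of a regular unipotent. This centralizer need not be elementary abelian, so we control the double coset formula by lifting to characteristic zero. A related nonvanishing theorem, for $SL_p(\F_q)$ with nontrivial coefficients, is due to Petrov~\cite{Petrov}.

\section{Notation for groups and weights}\label{notation}
Put $k=\bar\F_p$. Let $\bar G$ be a simple algebraic group over $k$ of rank $\ell$, of any isogeny type, with its split Frobenius map $F_p$. Choose a split maximal torus $\bar T$, with character lattice $X$, root system $\Phi$, and simple roots $\alpha_1,\dots,\alpha_\ell$. Let $\bar B=\bar T\bar U$ be the Borel subgroup of the \emph{negative} roots. A {\bf finite group of Lie type} of rank $\ell$ over $\F_{p^r}$ will mean $G=\bar G^F$, where $F=\tau F_p^r$ and $\tau$ is a graph automorphism, possibly trivial. Thus we include the Steinberg groups, but not those of Suzuki and Ree.

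Modules for algebraic groups are rational. We write $Y^{(m)}$ for the twist of $Y$ by $F_p^m$, and $\bar G_m,\bar B_m,\bar U_m,\bar T_m$ for the Frobenius kernels. For a dominant weight $\lambda$, let $\nabla(\lambda)=\ind_{\bar B}^{\bar G}\lambda$, and let $\Delta(\lambda)$ be the Weyl module. Ext groups are taken over $\bar G$. We use four facts from Jantzen~\cite{Jantzen}.

\begin{enumerate}[(F1)]
\item $\Ext^i(\Delta(\lambda),\nabla(\mu))=0$ unless $i=0$ and $\lambda=\mu$~\cite[II.4.13]{Jantzen}.

\item $H^*(\bar G;Y\otimes\nabla(\mu))=H^*(\bar B;Y\otimes\mu)$ for $\bar G$-modules $Y$ and dominant $\mu$. Restriction from a parabolic subgroup $\bar P\geq\bar B$ to $\bar B$ is an isomorphism on cohomology, with any coefficients~\cite[II.4.5--4.7]{Jantzen}.

\item (Donkin, Koppinen) The $\bar G\times\bar G$-module $k[\bar G]$ has an increasing filtration, beginning with the constants, with one quotient $\nabla(\lambda)\boxtimes\Delta(\lambda)^*$ for each dominant $\lambda$~\cite[II.4.20]{Jantzen}.

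\item Let $\bar H$ be $\bar G$ or $\bar U$, with Lie algebra $\mathfrak h$, and let $Y$ be a $\bar T\bar H$-module. As a $\bar T$-module, $H^b(\bar H_m;Y)$ is a subquotient of the sum of the modules
\[ Y\otimes\bigotimes_{j=1}^m S^{a_j}(\mathfrak h^*)^{(j)}\otimes\Lambda^{b_j}(\mathfrak h^*)^{(j-1)},\qquad\sum(2a_j+b_j)=b. \]
For $p=2$, use instead $Y\otimes\bigotimes_jS^{b_j}(\mathfrak h^*)^{(j-1)}$ with $\sum b_j=b$~\cite[I.9.13--9.14]{Jantzen}.
\end{enumerate}

Let $\|\cdot\|$ be the norm on $X\otimes\R$ whose unit ball is the convex hull of $\Phi$. It is invariant under $\tau$ and the Weyl group. For a finite-dimensional module $Y$, let $\|Y\|$ be the largest norm of a weight of $Y$. If $\lambda\leq\gamma$ are dominant, then $\lambda$ lies in the convex hull of the orbit of $\gamma$, so $\|\lambda\|\leq\|\gamma\|$. In particular $\|\nabla(\gamma)\|=\|\gamma\|$.

Write $\mu=\sum_jc_j(\mu)\alpha_j$. Let $\theta$ be the highest root, and put $n_j=c_j(\theta)$. For a nonzero dominant weight $\mu$,
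\begin{equation}\label{coeff}
0<c_j(\mu)\leq n_j\|\mu\|\qquad\text{for all }j.
\end{equation}
The first inequality is the positivity of the inverse Cartan matrix. The second holds because $c_j\leq n_j$ on $\Phi$. Similarly $1\leq\langle\mu,\theta^\vee\rangle\leq2\|\mu\|$, so every nonzero element of $X$ has norm at least $1/2$.

Finally, let $e_j$ be the least positive integer with $e_jc_j(X)\subset\Z$. Define
\[ N=\begin{cases}1&\text{if }\bar G=PGL_{\ell+1},\\ \ell+1&\text{for the other groups of type }A_\ell,\\ 6&\text{in all other types.}\end{cases} \]
Then $e_jn_j\leq N$ for all $j$. This is clear in type $A$, and otherwise follows from the tables in~\cite{Bourbaki}. In types $B,C,D$ the product is at most $4$. In $E_6$ and $E_7$ the branch node has $e_j=1$ and $n_j\leq4$. The other nodes have $e_j\leq3$, $n_j\leq2$ in $E_6$, and $e_j\leq2$, $n_j\leq3$ in $E_7$. In the remaining types $e_j=1$ and $n_j\leq6$.

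\section{Extensions by Frobenius twists}
The goal of this section is to bound from below the degrees in which the groups $\Ext^*(\Delta(\lambda)^{(m)},\nabla(\mu))$ can be nonzero. One bound is useful when $\lambda$ is large (Lemma~\ref{size}), and another when $\mu$ is small but nonzero (Proposition~\ref{cost}). The first is a variant of familiar weight estimates; compare~\cite[sec.~2.3]{BNPPSS}.

\begin{lemma}\label{size}
Let $Y$ be finite-dimensional and $m\geq0$. If $\Ext^i(\Delta(\lambda)^{(m)},Y)\neq0$, then
\[ i\geq2\|\lambda\|-2\|Y\|/p^m. \]
\end{lemma}
\begin{proof}
Suppose first that $m=0$. The simple module $L(\gamma)$ embeds in $\nabla(\gamma)$, and the quotient has only weights below $\gamma$. By (F1) and induction on $\gamma$, we get $\Ext^*(\Delta(\lambda),L(\gamma))=0$ unless $\lambda\leq\gamma$. Hence $\|\lambda\|\leq\|Y\|$.

In general, write $H^b(\bar G_m;Y)=Z_b^{(m)}$. The Hochschild--Serre spectral sequence gives $\Ext^{i-b}(\Delta(\lambda),Z_b)\neq0$ for some $b\leq i$, so $\|\lambda\|\leq\|Z_b\|$. By (F4), $p^m\|Z_b\|\leq\|Y\|+p^mb/2$.
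\end{proof}

The rank enters through the next lemma. Its proof is the standard reduction to minimal parabolic subgroups, as used for example by Andersen and Rian~\cite{AR}.

\begin{lemma}\label{support}
Let $\xi\in X$. If $H^i(\bar B;\xi)\neq0$, then at most $i$ of the coefficients $c_j(\xi)$ are nonzero.
\end{lemma}
\begin{proof}
If $\xi$ is dominant, then $\xi=0$ by (F1) and (F2). Otherwise, choose a simple root $\alpha$ with $\langle\xi,\alpha^\vee\rangle<0$, and let $\bar P$ be its minimal parabolic subgroup. Then $R^a\ind_{\bar B}^{\bar P}\xi=0$ for $a\neq1$, and the weights of $Z=R^1\ind_{\bar B}^{\bar P}\xi$ lie in $\xi+\Z\alpha$~\cite[II.5.2]{Jantzen}. Therefore
\[ H^i(\bar B;\xi)=H^{i-1}(\bar P;Z)=H^{i-1}(\bar B;Z). \]
It follows that $i\geq1$ and that $H^{i-1}(\bar B;\xi+t\alpha)\neq0$ for some $t$. Only one coefficient has changed, so the result follows by induction on $i$.
\end{proof}

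\begin{prop}\label{cost}
Let $Q=p^m$ with $m\geq1$. Suppose that $\mu\neq0$ and $\Ext^i(\Delta(\lambda)^{(m)},\nabla(\mu))\neq0$. Then:
\begin{enumerate}[(a)]
\item $i\geq\ell-6\ell\|\mu\|/Q$;
\item $i\geq\ell$ if $\|\mu\|<Q/N$;
\item $i\geq p/2-\|\mu\|$.
\end{enumerate}
\end{prop}
\begin{proof}
By (F2), the group in question is $H^i(\bar B;\Delta(\lambda)^{*(m)}\otimes\mu)$. Filtering by weights, we find $\gamma\in X$ with $H^i(\bar B;\mu-Q\gamma)\neq0$. Let
\[ J=\{j\mid c_j(\mu)=Qc_j(\gamma)\},\qquad x=\|\mu\|/Q. \]
Lemma~\ref{support} gives $i\geq\ell-|J|$. For $j\in J$, we have $0<c_j(\gamma)\leq n_jx$ by~\eqref{coeff}. Hence $x\geq1/(e_jn_j)\geq1/N$ if $J$ is nonempty. This proves (b), which implies (a) outside type $A$.

In type $A_{n-1}$, there is an integer $a$ such that $c_j(\gamma)\equiv ja/n$ modulo $\Z$ for all $j$. Let $n'$ be the order of $a/n$ in $\mathbb Q/\Z$. For $j\in J$, the number $c_j(\gamma)$ is a multiple of $1/n'$ in the interval $(0,x]$. There are at most $n'x$ such multiples, and each determines $j$ modulo $n'$. Thus $|J|\leq nx\leq2\ell x$, which completes (a).

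For (c), the Hochschild--Serre spectral sequence for $\bar B_1\leq\bar B$ shows that
\[ H^b(\bar B_1;\mu)=\big(H^b(\bar U_1;k)\otimes\mu\big)^{\bar T_1} \]
is nonzero for some $b\leq i$. By (F4), $\mu+\nu\in pX$ for some sum $\nu$ of at most $b$ positive roots. By~\eqref{coeff}, $\mu+\nu\neq0$. Hence $p/2\leq\|\mu+\nu\|\leq\|\mu\|+i$.
\end{proof}

To apply these bounds repeatedly, we need to break a long twist into shorter ones. For $m=1$ and $p>h$, this is done in~\cite[sec.~4.1]{BNP} using a good filtration on the cohomology of $\bar G_1$. The following proof needs no such filtration.

\begin{lemma}\label{split}
Let $Y$ be finite-dimensional and $\mu\neq0$. If $\Ext^i(Y^{(m)},\nabla(\mu))\neq0$, then there are a dominant weight $\nu\neq0$ and a decomposition $i=i'+i''$ with
\[ \Ext^{i'}(Y,\nabla(\nu))\neq0\qquad\text{and}\qquad\Ext^{i''}(\Delta(\nu)^{(m)},\nabla(\mu))\neq0. \]
\end{lemma}
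\begin{proof}
Let $\bar H=\{(F_p^m(g),g)\}\leq\bar G\times\bar G$. The map $(g,g')\mapsto gF_p^m(g')^{-1}$ identifies $(\bar G\times\bar G)/\bar H$ with the affine variety $\bar G$. So induction from $\bar H$ is exact, and by (F3) the module $I=\ind_{\bar H}^{\bar G\times\bar G}k$ is filtered with quotients $\nabla(\nu)\boxtimes\Delta(\nu)^{*(m)}$. Now
\[ \Ext^i(Y^{(m)},\nabla(\mu))=H^i\big(\bar H;Y^*\boxtimes\nabla(\mu)\big)=H^i\big(\bar G\times\bar G;(Y^*\boxtimes\nabla(\mu))\otimes I\big). \]
Cohomology commutes with increasing unions, so this group remains nonzero when $I$ is replaced by one of the quotients. The K\"unneth formula gives the two Ext groups. Since $\mu\neq0$, (F1) rules out $\nu=0$.
\end{proof}

\section{Vanishing}
We now pass to the finite group $G=\bar G^F$. Note that $F_p$ restricts to an automorphism of $G$, so $H^*(G;M^{(e)})\cong H^*(G;M)$ for every $\bar G$-module $M$.

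\begin{thm}\label{comparison}
Let $M$ be a finite-dimensional $\bar G$-module. Write $r=e+f$ with $e,f\geq0$, and put $\delta=2\|M\|/p^f$. Let $m\geq1$, $Q=p^m$, and $s=\lfloor e/m\rfloor$. Then the restriction map
\[ H^i(\bar G;M^{(e)})\to H^i(G;M^{(e)}) \]
is an isomorphism for $i<D-\delta$, where $D$ is any of the following:
\begin{enumerate}[(a)]
\item $D=s\left(\dfrac1\ell+\dfrac3{Q-1}\right)^{-1}$;
\item $D=s\ell$, provided that $Q\geq N(\ell+1)$;
\item $D=sp/4$.
\end{enumerate}
\end{thm}

\begin{proof}
We start as in~\cite[sec.~2.3--2.4]{BNP} and, for twisted groups,~\cite{BNPPSS}. The Lang map identifies $\bar G/G$ with $\bar G$. Hence
\[ H^i(G;M^{(e)})=H^i(\bar G;M^{(e)}\otimes k[\bar G]), \]
where $g$ acts on $k[\bar G]$ through $(g,F(g))$, and restriction is induced by the inclusion of the constants. The twist of $\Delta(\lambda)$ by $F$ is $\Delta(\lambda')^{(r)}$, for a weight $\lambda'$ with $\|\lambda'\|=\|\lambda\|$. By (F3) and the long exact sequence, it suffices to show that $i+\delta\geq D$ whenever
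\[ \Ext^i\big(\Delta(\lambda')^{(r)},M^{(e)}\otimes\nabla(\lambda)\big)\neq0,\qquad\lambda\neq0. \]

Put $e'=e-sm$ and $Y=M^{*(e')}\otimes\Delta(\lambda')^{(e'+f)}$. The group above is then $\Ext^i(Y^{(sm)},\nabla(\lambda))$. Applying Lemma~\ref{split} $s$ times, we obtain nonzero dominant weights $\lambda=\mu_0,\mu_1,\dots,\mu_s$ and a decomposition $i=i_0+i_1+\dots+i_s$ such that
\[ \Ext^{i_0}(Y,\nabla(\mu_s))\neq0,\qquad\Ext^{i_j}(\Delta(\mu_j)^{(m)},\nabla(\mu_{j-1}))\neq0\quad(1\leq j\leq s). \]
The first group equals $\Ext^{i_0}(\Delta(\lambda')^{(e'+f)},M^{(e')}\otimes\nabla(\mu_s))$. Writing $x_j=\|\mu_j\|$, we deduce from Lemma~\ref{size} that
\begin{equation}\label{chain}
i_0+\delta\geq2x_0-2x_s,\qquad i_j\geq2x_j-2x_{j-1}/Q\quad(1\leq j\leq s).
\end{equation}
Let $S=x_0+\dots+x_{s-1}$. Adding these inequalities gives
\begin{equation}\label{total}
i+\delta\geq2(1-1/Q)S.
\end{equation}

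For (a), Proposition~\ref{cost}(a) and~\eqref{total} yield
\[ i\geq s\ell-\frac{6\ell S}Q\geq s\ell-\frac{3\ell}{Q-1}(i+\delta), \]
so $i+\delta\geq D$. For (c), Proposition~\ref{cost}(c) gives $i\geq sp/2-S$, and~\eqref{total} gives $i+\delta\geq S$. Adding, we get $i+\delta\geq sp/4$.

For (b), define $\phi(x)=\max(0,2x-\ell-2)$. We claim that for $1\leq j\leq s$,
\begin{equation}\label{potential}
i_j+\phi(x_{j-1})\geq\max(\ell,2x_j-2)=\ell+\phi(x_j).
\end{equation}
If $x_{j-1}<\ell+1$, then $i_j\geq\ell$ by Proposition~\ref{cost}(b). Otherwise $\phi(x_{j-1})\geq\ell$. So the left side is at least $\ell$. Next, $\phi(x)\geq2x/Q-2$ for all $x\geq0$. This is clear for $x\leq Q$, and for $x>Q$ it follows from $2x(1-1/Q)\geq2(Q-1)\geq\ell$. By~\eqref{chain}, the left side of~\eqref{potential} is therefore also at least $2x_j-2$, proving the claim.

Summing~\eqref{potential} gives $i-i_0\geq s\ell+\phi(x_s)-\phi(x_0)$. Finally,
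\[ \phi(x_0)-\phi(x_s)\leq\max(0,2x_0-2x_s)\leq i_0+\delta \]
by~\eqref{chain}. Hence $i+\delta\geq s\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $M=k$ and $e=r$, so that $\delta=0$. Since $H^i(\bar G;k)=0$ for $i>0$, we have $d(G)\geq D$ for each $D$ in Theorem~\ref{comparison}.

For (a), suppose first that $p\leq\ell+1$, and take $m=\lceil\log_p(\ell+1)\rceil$. Then $m\leq2\log_p(\ell+1)$ and $Q-1\geq\ell$. Also $m\leq r$ because $q>\ell$, so $s\geq r/(2m)$. Theorem~\ref{comparison}(a) gives
\[ d(G)\geq\frac{s\ell}4\geq\frac{r\ell}{16\log_p(\ell+1)}, \]
as required. If $p>\ell+1$, take $m=1$ in Theorem~\ref{comparison}(c) to get $d(G)\geq rp/4$. This suffices, since $p/\log p\geq\ell/\log(\ell+1)$.

For (b), apply Theorem~\ref{comparison}(a) with the least $m$ for which $Q-1\geq\ell\log\ell$. As $\ell\to\infty$, we have $m\sim\log_p\ell$ and $(1/\ell+3/(Q-1))^{-1}\sim\ell$. If also $\log q/\log\ell\to\infty$, then $s\sim\log q/\log\ell$.

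For (c), the surjection $GL_n(\F_q)\to PGL_n(\F_q)$ has kernel of order prime to $p$. So we may apply Theorem~\ref{comparison}(b) to $PGL_n$, with $N=1$ and $m=\lceil\log_pn\rceil$.
\end{proof}

\section{Volumes and commuting unipotents}\label{volumes}
In this section and the next, we fix
\[ Q=p^m\geq3,\qquad n=Q-1,\qquad q=Q^s=p^r. \]
Our goal here is a nonzero class of degree $s(n-1)$ on $SL_n(\F_q)$ (Theorem~\ref{nonzero}).

Let $R$ be a commutative ring, $f:R^n\to R$ a surjective linear form, and $P_f\leq SL_n(R)$ its stabilizer. Choose $v$ with $f(v)=1$. The classical {\bf volume cocycle} is the homogeneous cochain on $P_f$ given by
\[ (g_0,\dots,g_{n-1})\mapsto\det(g_0v,\dots,g_{n-1}v). \]
It is a cocycle because $\sum_j(-1)^jf(v_j)\det(v_0,\dots,\widehat{v_j},\dots,v_n)$ is an alternating form in $n+1$ vectors, hence zero. Let
\[ \eta_f\in H^{n-1}(P_f;R) \]
be its class. This class does not depend on $v$. Indeed, the cocycle is pulled back from the acyclic complex of tuples in the $P_f$-set $f^{-1}(1)$, and different choices of $v$ give homotopic chain maps into that complex. The construction is therefore compatible with conjugation in $SL_n(R)$, as well as with ring homomorphisms. For a unit $c$, we have $\eta_{cf}=c^{-n}\eta_f$.

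Commuting elements $g_1,\dots,g_{n-1}\in P_f$ define a map $\Z^{n-1}\to P_f$. The value of $\eta_f$ on the fundamental class of $\Z^{n-1}$ is
\[ \eta_f\langle g_1,\dots,g_{n-1}\rangle=\sum_{\pi\in\Sigma_{n-1}}\sgn(\pi)\det\big(v,\;g_{\pi(1)}v,\;g_{\pi(1)}g_{\pi(2)}v,\;\dots\big). \]
On any abelian subgroup of $P_f$, this expression is a homomorphism in each variable, by bilinearity of the Pontryagin product.

\begin{lemma}\label{log}
Let $R$ be a field of characteristic zero, and let $g_1,\dots,g_{n-1}\in P_f$ be commuting unipotent elements, with logarithms $L_1,\dots,L_{n-1}$. Then
\[ \eta_f\langle g_1,\dots,g_{n-1}\rangle=(n-1)!\,\det(v,L_1v,\dots,L_{n-1}v). \]
\end{lemma}
\begin{proof}
Replace $g_j$ by $\exp(u_jL_j)$. The left side becomes a polynomial which is additive in each $u_j$, so it is a multiple of $u_1\cdots u_{n-1}$. In the term indexed by $\pi$, subtract from each column the preceding one. The columns after $v$ become $u_{\pi(j)}L_{\pi(j)}v$ plus terms of higher order. So each $\pi$ contributes $\det(v,L_1v,\dots,L_{n-1}v)$ to the coefficient of $u_1\cdots u_{n-1}$.
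\end{proof}

The factor $(n-1)!$ is divisible by $p$ once $n>p$. We shall see that it cancels exactly on the centralizer of a regular unipotent element. Identify $R^n$ with $A_R=R[t]/(t^n)$, using the basis $1,t,\dots,t^{n-1}$. The abelian group
\[ C(R)=1+tA_R \]
acts by multiplication, and so lies in $SL_n(R)$. It fixes the form $f_0$ which takes the constant term. Define homomorphisms $w_i:C(R)\to R$ by
\[ t\,g'(t)/g(t)=\sum_{i=1}^{n-1}w_i(g)\,t^i. \]
In characteristic zero, $\log g=\sum_iw_i(g)t^i/i$. We write $C=C(\F_q)$ and $A=A_{\F_q}$, and regard the $w_i$ as classes in $H^1(C;\F_q)$.

\begin{lemma}\label{tori}
Let $f$ be a nonzero linear form on $A$, and let $\Gamma\to C\cap P_f$ be a homomorphism from a free abelian group of finite rank.
\begin{enumerate}[(a)]
\item If $f=f_0$, then $\eta_f$ and $w_1\cdots w_{n-1}$ have the same pullback to $\Gamma$.
\item If $f$ is not a multiple of $f_0$, then $\eta_f$ pulls back to zero.
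\end{enumerate}
\end{lemma}
\begin{proof}
A class in $H^{n-1}(\Gamma;\F_q)$ is determined by its values on all maps $\Z^{n-1}\to\Gamma$. So we need only compute $\eta_f\langle g_1,\dots,g_{n-1}\rangle$ for $g_j\in C\cap P_f$. Let $\mathcal O$ be the ring of Witt vectors of $\F_q$.

For (a), lift the $g_j$ to elements $\tilde g_j\in C(\mathcal O)$, and take $v=1$. Lemma~\ref{log}, applied over the fraction field of $\mathcal O$, gives
\[ \eta_{f_0}\langle\tilde g_1,\dots,\tilde g_{n-1}\rangle=(n-1)!\,\det\big(w_i(\tilde g_j)/i\big)=\det\big(w_i(\tilde g_j)\big). \]
Modulo $p$ this is $\det(w_i(g_j))$, which is the value of $w_1\cdots w_{n-1}$.

For (b), let $b$ be minimal with $f(t^bA)=0$, so that $b\geq2$. An element $g\in C$ fixes $f$ exactly when $f$ kills the ideal $(g-1)A$, that is, when $g\in1+t^bA$. Lift $f$ to a form on $A_{\mathcal O}$ which kills $t^bA_{\mathcal O}$; the lift is surjective since $\mathcal O$ is local. Lift the $g_j$ to $1+t^bA_{\mathcal O}$. The $n-1$ vectors $L_jv$ of Lemma~\ref{log} then lie in the span of $t^b,\dots,t^{n-1}$, which has dimension $n-b<n-1$. So the determinant is zero.
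\end{proof}

\begin{lemma}\label{independent}
The $s(n-1)$ homomorphisms $g\mapsto w_i(g)^{Q^j}$ from $C$ to $\F_q$, where $1\leq i<n$ and $0\leq j<s$, are linearly independent over $\F_q$.
\end{lemma}
\begin{proof}
Writing $g=\prod_a(1-z_at)$ over $k$, we have $w_i(g)=-\sum_az_a^i$. So if $i=i_0p^u$ with $p\nmid i_0$, then
\[ w_i(g)^{Q^j}=w_{i_0}(g)^{p^{u+mj}}. \]
Here $u<m$, because $i<Q$. Hence the pairs $(i_0,u+mj)$ are distinct, and $0\leq u+mj<r$. The map
\[ (w_{i_0}):C\to\prod_{p\nmid i_0,\ i_0<n}\F_q \]
is surjective, since $w_i(1+ct^{i_0})$ is zero for $i<i_0$ and equals $i_0c$ for $i=i_0$. The lemma now follows from the linear independence of the automorphisms of $\F_q$.
\end{proof}

Let $\sigma$ denote the automorphism $c\mapsto c^Q$ of the coefficient field $\F_q$. Set
\[ \omega_f=\eta_f\cdot\sigma(\eta_f)\cdots\sigma^{s-1}(\eta_f)\in H^{s(n-1)}(P_f;\F_q). \]
Since $n(1+Q+\dots+Q^{s-1})=q-1$, we have $\omega_{cf}=\omega_f$ for all $c\in\F_q^\times$.

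\begin{thm}\label{nonzero}
The transfer of $\omega_{f_0}$ from $P_{f_0}$ to $SL_n(\F_q)$ is nonzero. In particular,
\[ H^{s(n-1)}(SL_n(\F_q);\F_p)\neq0. \]
\end{thm}
\begin{proof}
Put $\Gamma=\Z^{s(n-1)}$. By Lemma~\ref{independent}, there is a homomorphism $\Gamma\to C$ under which the classes $\sigma^j(w_i)$ pull back to a basis of $H^1(\Gamma;\F_q)$.

The group $SL_n(\F_q)$ acts transitively on the nonzero linear forms. By the double coset formula, the pullback of our class to $\Gamma$ is
\[ \sum_f\tr_{\Gamma_f}^\Gamma\big(\omega_f|_{\Gamma_f}\big), \]
where $f$ runs over representatives of the $\Gamma$-orbits, and $\Gamma_f$ is the stabilizer of $f$. Each $\Gamma_f$ is free abelian. By Lemma~\ref{tori}(b), only the multiples of $f_0$ contribute. There are $q-1$ of these, each is fixed by $\Gamma$, and each contributes $\omega_{f_0}|_\Gamma$. By Lemma~\ref{tori}(a), the sum is
\[ -\prod_{j=0}^{s-1}\prod_{i=1}^{n-1}\sigma^j(w_i), \]
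which generates the top cohomology of $\Gamma$.
\end{proof}

\section{Powers of the determinant}
It remains to show that $SL_n(\F_q)$ has no classes of lower positive degree. By Shapiro's lemma,
\begin{equation}\label{shapiro}
H^*(SL_n(\F_q);k)=\bigoplus_{c\in\Z/(q-1)}H^*(GL_n(\F_q);{\det}^{-c}).
\end{equation}
Theorem~\ref{main}(c) applies to the summand $c=0$. For the others, we use Quillen's method of counting weights~\cite[sec.~11]{Quillen}, together with an inequality proved in the appendix. Write $z^+=\max(z,0)$.

\begin{prop}\label{twists}
If $c\not\equiv0\pmod{q-1}$, then $H^i(GL_n(\F_q);\det^{-c})=0$ for $i<s(n-1)$.
\end{prop}
\begin{proof}
Suppose the group is nonzero. Let $T$ and $U$ be the diagonal and unipotent triangular subgroups of $GL_n(\F_q)$. Since $TU$ has index prime to $p$, the character $\det^c$ of $T$ occurs in $H^i(U;k)$.

The group $U$ has a $T$-stable central series whose quotients are root subgroups. The cohomology of a root subgroup is generated by classes of positive degree, on which $T$ acts by characters $p^t\alpha$ with $\alpha$ a root and $0\leq t<r$. By the Hochschild--Serre spectral sequences, $\det^c$ is a sum of at most $i$ such characters. Collecting the terms with the same $t$, we get vectors $\xi_0,\dots,\xi_{r-1}\in\Z^n$, each with coordinate sum zero, such that
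\begin{equation}\label{weights}
\sum_{t}\sum_{v=1}^n\xi_t(v)^+\leq i,\qquad\sum_tp^t\xi_t(v)\equiv c\pmod{q-1}\quad\text{for every }v.
\end{equation}
Summing over $v$ shows that $c\equiv a(q-1)/n$ for some integer $a\not\equiv0\pmod n$. We apply Lemma~\ref{fold} to each coordinate $v$, in two cases.

Suppose first that $a$ is not congruent modulo $n$ to any $\pm p^t$. Then the congruence $\sum_{t<m}p^tz_t\equiv a\pmod n$ forces $\sum|z_t|\geq2$. With $\psi_t(z)=|z|/2$, the lemma gives $\frac12\sum_t|\xi_t(v)|\geq s$. Each $\xi_t$ has coordinate sum zero, so summing over $v$ gives $i\geq sn$.

Otherwise we may assume $a=1$. Indeed, negating all the $\xi_t$ or permuting them cyclically preserves the inequality in~\eqref{weights}, and multiplies $c$ by $-1$ or by a power of $p$. Take
\[ \psi_t(z)=z^+-p^tz/n\qquad(0\leq t<m). \]
These functions are convex, and they are nonnegative because $p^t\leq n$. If $\sum_{t<m}p^tz_t\equiv1\pmod n$, then $\sum\psi_t(z_t)\equiv-1/n$ modulo $\Z$, so $\sum\psi_t(z_t)\geq1-1/n$. The lemma gives
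\[ \sum_{t=0}^{r-1}\psi_t(\xi_t(v))\geq s(1-1/n), \]
with the index of $\psi_t$ read modulo $m$. On summing over $v$, the linear terms cancel, and we obtain $i\geq s(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $0<i<s(n-1)$. Since $\lceil\log_pn\rceil\leq m$ and $r=sm$, Theorem~\ref{main}(c) shows that the summand $c=0$ of~\eqref{shapiro} vanishes in degree $i$. The other summands vanish by Proposition~\ref{twists}. Theorem~\ref{nonzero} provides a nonzero class in degree $s(n-1)=s(Q-2)$.
\end{proof}

\section{Appendix: folding an expansion in base $p$}
We keep the notation $Q=p^m$, $n=Q-1$, and $q=Q^s=p^r$. The following lemma reduces an inequality modulo $q-1$ to one modulo $Q-1$.

\begin{lemma}\label{fold}
Let $\psi_t:\R\to\R$ be convex functions, indexed by $t\in\Z/m$, and let $a\in\Z$ and $\kappa\in\R$. Suppose that $\sum_{t=0}^{m-1}\psi_t(z_t)\geq\kappa$ for all integers $z_t$ with $\sum_{t=0}^{m-1}p^tz_t\equiv a\pmod n$. Then
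\[ \sum_{t=0}^{r-1}\psi_t(x_t)\geq s\kappa \]
for all integers $x_t$ with $\sum_{t=0}^{r-1}p^tx_t\equiv a(q-1)/n\pmod{q-1}$.
\end{lemma}
\begin{proof}
Extend the sequence $x_t$ with period $r$, and put
\[ y_t=\frac1{q-1}\sum_{j=0}^{r-1}p^jx_{t+j}. \]
Then $x_t=py_{t+1}-y_t$, and $y_r=y_0\equiv a/n$ modulo $\Z$. Hence $y_t\equiv p^{r-t}a/n$ for $0\leq t\leq r$. As $p^m\equiv1\pmod n$, the class of $y_t$ modulo $\Z$ depends only on $t$ modulo $m$.

For $0\leq t\leq m$, arrange the numbers $y_t,y_{t+m},\dots,y_{t+(s-1)m}$ in increasing order as $y_{t,1}\leq\dots\leq y_{t,s}$. Then $y_{m,j}=y_{0,j}$. For $0\leq t<m$, the numbers
\[ z_{t,j}=py_{t+1,j}-y_{t,j} \]
are integers, and they satisfy
\[ \sum_{t=0}^{m-1}p^tz_{t,j}=Qy_{m,j}-y_{0,j}=ny_{0,j}\equiv a\pmod n. \]
So $\sum_t\psi_t(z_{t,j})\geq\kappa$ for each $j$.

For a convex function $\psi$ and real numbers $u\leq u'$ and $v\leq v'$, we have
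\[ \psi(u-v)+\psi(u'-v')\leq\psi(u-v')+\psi(u'-v). \]
Thus, among all ways of matching two lists of $s$ numbers, the sum of the values of $\psi$ on the differences is least for the matching which preserves order. Applied to the lists $(py_{t+1+jm})_j$ and $(y_{t+jm})_j$, this gives
\[ \sum_{j=0}^{s-1}\psi_t(x_{t+jm})\geq\sum_{j=1}^s\psi_t(z_{t,j}). \]
Summing over $0\leq t<m$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} H.~H.~Andersen and T.~Rian, \emph{$B$-cohomology}, J. Pure Appl. Algebra 209 (2007), 537--549.

\bibitem{BNPPSS} C.~P.~Bendel, D.~K.~Nakano, B.~J.~Parshall, C.~Pillen, L.~L.~Scott, and D.~Stewart, \emph{Bounding cohomology for finite groups and Frobenius kernels}, Algebr. Represent. Theory 18 (2015); arXiv:1208.6333.

\bibitem{BNP} C.~P.~Bendel, D.~K.~Nakano, and C.~Pillen, \emph{On the vanishing ranges for the cohomology of finite groups of Lie type}, Int. Math. Res. Not. (2012); arXiv:0906.0026.

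\bibitem{BNP2} C.~P.~Bendel, D.~K.~Nakano, and C.~Pillen, \emph{On the vanishing ranges for the cohomology of finite groups of Lie type II}, Proc. Sympos. Pure Math. 86 (2012); arXiv:1112.2367.

\bibitem{BNP3} C.~P.~Bendel, D.~K.~Nakano, and C.~Pillen, \emph{Extensions for finite Chevalley groups III: rational and generic cohomology}, Adv. Math. 262 (2014), 484--519.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{CPSvdK} E.~Cline, B.~Parshall, L.~Scott, and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977), 143--163.

\bibitem{FP} E.~M.~Friedlander and B.~J.~Parshall, \emph{On the cohomology of algebraic and related finite groups}, Invent. Math. 74 (1983), 85--117.

\bibitem{GKRW} S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{$E_\infty$-cells and general linear groups of finite fields}, arXiv:1810.11931.

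\bibitem{Hiller} H.~L.~Hiller, \emph{Cohomology of Chevalley groups over finite fields}, J. Pure Appl. Algebra 16 (1980), 259--263.

\bibitem{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{LS} A.~Lahtinen and D.~Sprehn, \emph{Modular characteristic classes for representations over finite fields}, Adv. Math. 323 (2018); arXiv:1607.01052.

\bibitem{Petrov} A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem{Quillen} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972), 552--586.

\bibitem{Sprehn} D.~Sprehn, \emph{Nonvanishing cohomology classes on finite groups of Lie type with Coxeter number at most $p$}, arXiv:1407.3299.

\bibitem{SW} D.~Sprehn and N.~Wahl, \emph{Homological stability for classical groups}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1812.08742.
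\end{thebibliography}

\end{document}
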